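\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsfonts}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\numberwithin{equation}{section}
\numberwithin{theorem}{section}
\numberwithin{lemma}{section}
\numberwithin{corollary}{section}
\DeclareMathOperator{\artanh}{artanh}
\newcommand{\bl}{\boldsymbol{\lambda}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\begin{center}
\bf\Large Distortion of Blaschke products\\ and the moduli of all critical values
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}
\small\textbf{Abstract.} We find the sharp upper bound for the derivative of a finite Blaschke product when the modulus of each critical value has a bound of its own, and we describe all extremal functions. We also prove that Dubinin's distortion inequality remains true when the largest modulus of the critical values is replaced by an explicit weighted hyperbolic mean of all the moduli. Both results extend to holomorphic self-maps of the disk.
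\end{quote}

\section{Introduction}

Eremenko and Lempert [8] answered a question of Erd\H{o}s by proving that a monic polynomial $P$ of degree $n$ with all critical values in the disk $|w|\le1$ satisfies $|P'|\le2^{1/n-1}n^2$ on the set $|P|\le 1$. Related Markov-type inequalities can be found in [7, 12]. Dubinin obtained the sharp bound for $|P'(z)|$ in terms of $|P(z)|$ in [2], and its counterpart for finite Blaschke products in [3]. Sharp estimates of the greatest and of the least critical value of such a product are given in [4, 5]; see also [1] for multivalent functions with connected lemniscates. The bounds in [2, 3, 8] depend on the critical values only through their largest modulus. Our aim is to determine the exact influence of all the moduli.

Let $U=\{z:|z|<1\}$ and $n\ge2$. A Blaschke product of degree $n$ has $n-1$ critical points in $U$, counted with multiplicity. We number the corresponding critical values so that $|v_1|\ge\dots\ge|v_{n-1}|$.

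The extremal functions are as follows. For every $m=(m_1,\dots,m_{n-1})\in[0,1)^{n-1}$ there is a product
$$B_m(z)=\prod_{k=1}^n\frac{z-a_k}{1-a_kz},\qquad 1>a_1\ge\dots\ge a_n>-1,$$
such that $\max_{[a_{j+1},a_j]}|B_m|=m_j$ for all $j$. It is unique up to an automorphism of $U$ fixing $\pm1$, applied to the argument (Lemma 2.3). By Rolle's theorem its critical points are $c_j\in[a_{j+1},a_j]$, and $B_m(c_j)=(-1)^jm_j$. For $0\le\rho<1$ let $x=x_m(\rho)$ be the only point of $[a_1,1)$ with $B_m(x)=\rho$, and put
$$\Phi(\rho;m)=(1-x^2)B_m'(x).$$
For $\bl=(\lambda,\dots,\lambda)$, $0<\lambda<1$, the function $B_{\bl}$ is the Chebyshev--Blaschke product [13], denoted in [3] by $B_{n\tau}$, $\tau=\lambda^{-2}$. The main theorem of [3] says that a Blaschke product $f$ of degree $n$ with $|v_1|\le\lambda$ satisfies
\begin{equation}\label{dub}
(1-|z|^2)|f'(z)|\le\Phi(|f(z)|;\bl),\qquad z\in U.
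\end{equation}

By an \emph{arrangement} of a vector we mean any vector obtained by permuting its entries. Throughout, $\Lambda=(\lambda_1,\dots,\lambda_{n-1})$ with $1>\lambda_1\ge\dots\ge\lambda_{n-1}\ge0$.

\begin{theorem}
Let $f$ be a Blaschke product of degree $n\ge2$ with $|v_j|\le\lambda_j$, $j=1,\dots,n-1$. Then for every $z\in U$
\begin{equation}\label{main}
(1-|z|^2)|f'(z)|\le\max\{\Phi(|f(z)|;m):\ m\text{ is an arrangement of }\Lambda\}.
\end{equation}
The bound is attained for every $\Lambda$ and every value of $|f(z)|$. If $\lambda_1>0$, equality holds if and only if $f=e^{i\vartheta}B_m\circ\varphi$, where $\vartheta$ is real, $m$ is a maximizing arrangement, and $\varphi$ is an automorphism of $U$ with $\varphi(z)=x_m(|f(z)|)$.
\end{theorem}

For $\Lambda=\bl$ this is \eqref{dub}, together with all cases of equality. One might expect the nonincreasing arrangement always to be the best. This is true for $n\le3$ and false for every $n\ge4$ (Corollary 5.3), so the maximum in \eqref{main} cannot be dropped. We have no closed rule for the maximizing arrangement in general. The next theorem, however, gives an explicit improvement of \eqref{dub} which involves no maximum. For $m\in(0,1)^{n-1}$ and $x=x_m(\rho)$ define the weights
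\begin{equation}\label{w}
\omega_j(\rho;m)=\frac{(1-m_j^2)(1-x^2)^2}{|B_m''(c_j)|\,(x-c_j)^2(1-xc_j)^2},\qquad j=1,\dots,n-1.
\end{equation}

\begin{theorem}
Let $f$ be any Blaschke product of degree $n\ge2$, let $z\in U$, $\rho=|f(z)|$ and $0<\lambda<1$. Let $\omega_1^*\ge\dots\ge\omega_{n-1}^*$ be the numbers $\omega_j(\rho;\bl)$ in nonincreasing order. Then
\begin{equation}\label{lin}
(1-|z|^2)|f'(z)|\le\Phi(\rho;\bl)\Big[1+\sum_{j=1}^{n-1}\omega_j^*\big(\artanh|v_j|-\artanh\lambda\big)\Big].
\end{equation}
In particular, \eqref{dub} holds as soon as
$$\frac{\sum_j\omega_j^*\artanh|v_j|}{\sum_j\omega_j^*}\le\artanh\lambda.$$
Equality holds in \eqref{lin} exactly for $f=e^{i\vartheta}B_{\bl}\circ\varphi$ with $\varphi(z)=x_{\bl}(\rho)$. The weights are best possible: if, for given $\lambda$ and $\rho$, inequality \eqref{lin} holds for all $f$ with other coefficients in place of $\omega_j^*$, then its right-hand side is never smaller than that of \eqref{lin}.
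\end{theorem}

Thus \eqref{dub} can hold even though some critical values leave the disk $|w|\le\lambda$. Finally, $f$ need not be a finite Blaschke product.

\begin{theorem}
Let $f\not\equiv0$ be a holomorphic map of $U$ into $U$ with at least $n\ge 2$ zeros, counted with multiplicity. Suppose that for each $j=1,\dots,n-1$ and each $t>\lambda_j$ the zeros of $f$ lie in at most $j$ components of the set $\{|f|<t\}$. Then \eqref{main} holds, with the same cases of equality, and \eqref{lin} holds with $\lambda_j$ in place of $|v_j|$.
\end{theorem}

The symmetrization of Riemann surfaces used in [3] is not needed here. We move the zeros of $f$ to one radius, which is a classical device of minimum modulus theory; compare Heins [11] and Eremenko and Lempert [8]. Functions with real zeros are compared in Section 2 by means of comb domains, a technique going back to MacLane, Vinberg, Marchenko and Ostrovskii (see [9]). The key to Theorem 1.2 is the strict concavity of $\Phi$ in the variables $\artanh m_j$, proved in Section 3, which we have not found in the literature. The theorems are proved in Section 4. Section 5 contains consequences for polynomials, for critical values and for the extremal arrangement.

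\section{Real Blaschke products and comb domains}

In the variable $s=(1-z)/(1+z)$ we have
$$\frac{z-a_k}{1-a_kz}=\frac{s_k-s}{s_k+s},\qquad s_k=\frac{1-a_k}{1+a_k},\qquad (1-z^2)\frac d{dz}=-2s\frac d{ds},$$
and the automorphisms of $U$ fixing $\pm1$ become the dilations $s\mapsto bs$, $b>0$. Let $\mathfrak G_n$ be the class of functions
$$G(s)=e^{-\sigma s}\prod_k\frac{s_k-s}{s_k+s},\qquad\sigma\ge0,\quad0<s_1\le s_2\le\dots,\quad\sum_k\frac1{s_k}<\infty,$$
with at least $n$, and possibly infinitely many, factors. Let $\mathfrak G_n^0$ be the subclass in which $\sigma=0$ and there are exactly $n$ factors. For $G\in\mathfrak G_n$ put
$$m_j(G)=\max_{[s_j,s_{j+1}]}|G|,\qquad m(G)=(m_1(G),\dots,m_{n-1}(G))\in[0,1)^{n-1}.$$
The function $G$ decreases from $1$ to $0$ on $[0,s_1]$. In the upper half-plane $H$ define
$$\Theta_G(s)=\sigma s+\sum_k\log\frac{s_k+s}{s_k-s},$$
where each logarithm has imaginary part in $(0,\pi)$. Then $G=e^{-\Theta_G}$ and $\Theta_G(-\bar s)=-\overline{\Theta_G(s)}$. For $m\in[0,1)^{n-1}$ consider the comb domain
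$$\Pi(m)=\{0<\im w<n\pi\}\setminus\bigcup_{j=1}^{n-1}\{\im w=j\pi,\ |\re w|\ge\log(1/m_j)\},$$
where the $j$-th pair of cuts is absent if $m_j=0$.

\begin{lemma}
If $G\in\mathfrak G_n$, then $\Theta_G$ is univalent in $H$ and $\Theta_G(H)\supset\Pi(m(G))$. If $G\in\mathfrak G_n^0$, these two domains coincide.
\end{lemma}
{\bf Proof.} The derivative $\Theta_G'(s)=\sigma+\sum2s_k/(s_k^2-s^2)$ has positive imaginary part in the first quadrant. This quadrant is convex, so $\Theta_G$ is univalent there, and by symmetry also in the second quadrant. Moreover, $\re\Theta_G(s)$ has the sign of $\re s$, and $\im\Theta_G(iy)$ strictly increases with $y$. Hence $\Theta_G$ is univalent in $H$.

Let $s\in H$ tend to $s_*\in\mathbb R\cup\{\infty\}$.
\begin{itemize}
\item If $|s_*|<s_1$, then $\im\Theta_G\to0$.
\item If $|s_*|=s_k$ for some $k$, then $|\re\Theta_G|\to\infty$.
\item If $s_j<|s_*|<s_{j+1}$ with $j\le n-1$, then $\Theta_G\to j\pi i\pm\log|G(|s_*|)|$, which is a point of a cut.
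\item If $s_n<|s_*|\le\infty$, then $\liminf\im\Theta_G\ge n\pi$.
\end{itemize}
So the domain $\Pi(m(G))$ contains no boundary point of $\Theta_G(H)$. It contains $\Theta_G(iy)$ for small $y>0$, and the inclusion follows.

If $G\in\mathfrak G_n^0$, then $0<\im\Theta_G<n\pi$. Every point of a cut is a boundary limit of the kind listed above, and by univalence it does not belong to $\Theta_G(H)$. The lemma is proved.

\begin{lemma}
Let $G\in\mathfrak G_n$, $F\in\mathfrak G_n^0$ and $m_j(G)\le m_j(F)$ for $j=1,\dots,n-1$. Let $0\le\rho<1$, and let $p$ and $q$ be the least positive solutions of $F(p)=\rho$ and $G(q)=\rho$. Then
$$q|G'(q)|\le p|F'(p)|.$$
If both sides are equal and nonzero, then $G(bs)\equiv F(s)$ for some $b>0$.
\end{lemma}
{\bf Proof.} We may assume that $G'(q)\ne0$. Then also $F'(p)\neq0$. This is clear for $\rho>0$, and for $\rho=0$ it follows from $m_1(F)\ge m_1(G)>0$. By Lemma 2.1,
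$$\Theta_F(H)=\Pi(m(F))\subset\Pi(m(G))\subset\Theta_G(H).$$
Hence $\psi=\Theta_G^{-1}\circ\Theta_F$ maps $H$ into $H$, $G\circ\psi=F$, and $\psi(-\bar s)=-\overline{\psi(s)}$.

Near $p$ the equation $G\circ\psi_0=F$ has a holomorphic solution with $\psi_0(p)=q$, which is real and increasing on the real axis. In a small upper half-disk about $p$, the difference $\Theta_G\circ\psi_0-\Theta_F$ is a constant multiple of $2\pi i$. Its imaginary part tends to zero at the real points to the left of $p$, so it vanishes, and $\psi=\psi_0$ there. By symmetry, $\psi$ extends holomorphically across the real axis near both points $\pm p$, with real values on the axis, $\psi(\pm p)=\pm q$ and $\psi'(-p)=\psi'(p)$.

In the Nevanlinna representation [6, Ch.~II]
$$\psi(s)=b_0+bs+\int_{\mathbb R}\Big(\frac1{y-s}-\frac y{1+y^2}\Big)d\nu(y),\qquad b_0\in\mathbb R,\quad b\ge0,\quad\nu\ge0,$$
the measure $\nu$ therefore vanishes near $\pm p$. As in L\"owner's classical two-point inequality, we get
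$$2\Big(\psi'(p)-\frac qp\Big)=\psi'(p)+\psi'(-p)-\frac{\psi(p)-\psi(-p)}{p}=\int\Big(\frac1{y-p}-\frac1{y+p}\Big)^2d\nu(y)\ge0.$$
Since $F'(p)=G'(q)\psi'(p)$, the inequality follows. Equality forces $\nu=0$, and then $\psi(s)=bs$ because $\psi(\pm p)=\pm q$. The lemma is proved.

\begin{lemma}
For each $m\in[0,1)^{n-1}$ there is exactly one $F\in\mathfrak G_n^0$ with $s_1=1$ and $m(F)=m$. Its zeros depend continuously on $m$, and real-analytically on $m\in(0,1)^{n-1}$.
\end{lemma}
{\bf Proof.} Regard $m(F)$ as a continuous map from $X=\{1=s_1\le s_2\le\dots\le s_n\}$ to $[0,1)^{n-1}$. It is injective by Lemma 2.2, applied in both directions with $\rho=1/2$. It is also proper. Indeed, if $s_n\to\infty$, then along a subsequence some ratio $s_{j+1}/s_j$ tends to infinity, and $|F(\sqrt{s_js_{j+1}})|\to1$.

The preimage of $(0,1)^{n-1}$ is the interior of $X$. There $F$ has one simple critical point $\zeta_j$ in each interval $(s_j,s_{j+1})$, so $m_j$ is real-analytic and
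$$\frac{\partial\log m_j}{\partial s_k}=\frac{2\zeta_j}{s_k^2-\zeta_j^2},\qquad1\le j\le n-1,\quad2\le k\le n.$$
Up to nonzero factors this is a Cauchy matrix, so it is nonsingular. The image of the interior of $X$ is thus open and closed in $(0,1)^{n-1}$, and hence equals this cube. The image of $X$ is closed in $[0,1)^{n-1}$, so the map is onto. A proper continuous bijection of these sets is a homeomorphism, and the inverse function theorem gives the analyticity. The lemma is proved.

\medskip
This justifies the definition of $B_m$: we have $B_m(z)=F(s)$ and $\Phi(\rho;m)=2p|F'(p)|$, with $p$ as in Lemma 2.2. In particular, $\Phi(\rho;\cdot)$ is continuous on $[0,1)^{n-1}$.

\section{Concavity}

\begin{lemma}
Fix $0\le\rho<1$. The function $\Phi(\rho;m)$ is strictly concave in the variables $\ell_j=\artanh m_j\in(0,\infty)$, and $\partial\log\Phi/\partial\ell_j=\omega_j(\rho;m)$. Consequently, for $m\in(0,1)^{n-1}$ and $m'\in[0,1)^{n-1}$ with $m'\ne m$,
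\begin{equation}\label{tan}
\Phi(\rho;m')<\Phi(\rho;m)\Big[1+\sum_{j=1}^{n-1}\omega_j(\rho;m)\big(\artanh m_j'-\artanh m_j\big)\Big].
\end{equation}
\end{lemma}
{\bf Proof.} Write $B=B_m$, and pass to hyperbolic coordinates in both disks:
$$h(u)=\log\frac{1+B(z)}{1-B(z)},\qquad z=\tanh\frac u2,\quad s=e^{-u}.$$
Let $\gamma_j=2\artanh c_j$ and $u_0=2\artanh x$, where $x=x_m(\rho)$. A direct calculation gives
\begin{equation}\label{coord}
h''(\gamma_j)=\frac{(1-c_j^2)^2B''(c_j)}{2(1-m_j^2)},\qquad\sinh(u_0-\gamma_j)=\frac{2(x-c_j)(1-xc_j)}{(1-x^2)(1-c_j^2)}.
\end{equation}
Hence
\begin{equation}\label{wh}
\omega_j(\rho;m)=\frac{2}{|h''(\gamma_j)|\sinh^2(u_0-\gamma_j)}.
\end{equation}
This expression does not depend on the normalization of $B_m$, and we choose $x=0$. Then
$$h(0)=2\artanh\rho,\qquad\Phi=(1-\rho^2)h'(0),\qquad h(\gamma_j)=2(-1)^j\ell_j,$$
and $\gamma_{n-1}<\dots<\gamma_1<0$.

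Let $F(s)=B(z)$. The argument of $F(iy)$ decreases from $0$ to $-n\pi$ on $[0,\infty]$, with nonzero derivative. So there are $0<y_1<\dots<y_{n-1}$ with $F(\pm iy_k)=(-1)^k$. Together with $0$ and $\infty$, these points are all the $2n$ solutions of $F^2=1$. Thus
$$\frac{1+F(s)}{1-F(s)}=\frac{\rm const}s\prod_{k=1}^{n-1}(s^2+y_k^2)^{\epsilon_k},\qquad\epsilon_k=(-1)^{k-1}.$$
With $\tau_k=-\log y_k$ this reads
$$h(u)=C+\varkappa u+\sum_{k=1}^{n-1}\epsilon_k\log\cosh(u-\tau_k),$$
where $\varkappa=0$ for even $n$ and $\varkappa=1$ for odd $n$. It follows that $h'$ is a rational function of $e^{2u}$ of degree $n-1$, with $h'(+\infty)=1$ and $h'(-\infty)=(-1)^{n-1}$. Modulo $\pi i$, its poles are the points $p_k=\tau_k+\pi i/2$, with residues $\epsilon_k$, and its zeros are the points $\gamma_j$, all simple. The sign of $h''(\gamma_j)$ is $(-1)^{j-1}$.

Now replace $\ell_j$ by $\ell_j+\varepsilon\xi_j$, where $\xi\in\mathbb R^{n-1}\setminus\{0\}$, keeping the normalization $x=0$. By Lemma 2.3 and the implicit function theorem, $C$, $\tau_k$ and $\gamma_j$ are smooth in $\varepsilon$. Dots will denote derivatives in $\varepsilon$ at fixed $u$. We have
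\begin{align*}
\dot h&=\dot C-\sum_k\epsilon_k\dot\tau_k\tanh(u-\tau_k),\\
\ddot h&=\ddot C-\sum_k\epsilon_k\ddot\tau_k\tanh(u-\tau_k)+\sum_k\frac{\epsilon_k\dot\tau_k^2}{\cosh^2(u-\tau_k)},
\end{align*}
and $\dot h(0)=\ddot h(0)=0$. Differentiating the identities $h(\gamma_j)=2(-1)^j(\ell_j+\varepsilon\xi_j)$ and $h'(\gamma_j)=0$, we find
$$\dot h(\gamma_j)=2(-1)^j\xi_j,\qquad\ddot h(\gamma_j)=-\dot h'(\gamma_j)\dot\gamma_j=h''(\gamma_j)\dot\gamma_j^2.$$

For $\eta=\dot h$ and for $\eta=\ddot h$, the function
$$\frac{\eta(u)}{h'(u)\sinh^2u}$$
is meromorphic, has period $\pi i$, and tends to zero as $\re u\to\pm\infty$. Hence the sum of its residues in a period strip vanishes. The residue at $0$ is $\eta'(0)/h'(0)$, and that at $\gamma_j$ is $\eta(\gamma_j)/(h''(\gamma_j)\sinh^2\gamma_j)$. For $\eta=\dot h$ there is no pole at $p_k$. For $\eta=\ddot h$ we have $\ddot h/h'=-\dot\tau_k^2/(u-p_k)+O(1)$ and $\sinh^2p_k=-\cosh^2\tau_k$, so the residue at $p_k$ is $\dot\tau_k^2/\cosh^2\tau_k$. We conclude that
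$$\frac{\dot\Phi}\Phi=\sum_j\omega_j\xi_j,\qquad
\frac{\ddot\Phi}\Phi=-\sum_j\frac{\dot\gamma_j^2}{\sinh^2\gamma_j}-\sum_k\frac{\dot\tau_k^2}{\cosh^2\tau_k}.$$
If all $\dot\tau_k$ were zero, then $\dot h$ would be constant, hence zero, and $\xi=0$. Therefore $\ddot\Phi<0$. Inequality \eqref{tan} follows from strict concavity along the open segment joining the two points in the coordinates $\ell_j$, and from continuity at its ends. The lemma is proved.

\medskip
We next describe the weights of Theorem 1.2. Normalize $B=B_{\bl}$ so that $\{z\in(-1,1):|B(z)|\le\lambda\}$ is a symmetric segment $[-\alpha,\alpha]$, and let $x=x_{\bl}(\rho)$. As usual, $T_n$ is the Chebyshev polynomial.

\begin{lemma}
Up to a positive factor independent of $j$, the weight $\omega_j(\rho;\bl)$ equals
\begin{equation}\label{expl}
\frac{(\alpha^2-c_j^2)(1-\alpha^2c_j^2)}{(x-c_j)^2(1-xc_j)^2}.
\end{equation}
If $\rho\le\lambda$, then $\omega_1>\dots>\omega_{n-1}$. As $\lambda\to0$, we have $\lambda/\alpha^n\to2^{1-n}$ and $B(\alpha z)/\lambda\to T_n(z)$ locally uniformly; in particular, $c_j/\alpha\to\cos(j\pi/n)$.
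\end{lemma}
{\bf Proof.} Comparison of zeros and poles gives the known differential equation (cf.~[13])
$$(z^2-\alpha^2)(1-\alpha^2z^2)B'^2={\rm const}\cdot(B^2-\lambda^2)(1-\lambda^2B^2).$$
Expanding at $c_j$, we see that $|B''(c_j)|(\alpha^2-c_j^2)(1-\alpha^2c_j^2)$ does not depend on $j$. This gives \eqref{expl}.

Put $A=2\artanh\alpha$. By the second formula in \eqref{coord}, the expression \eqref{expl} is proportional to the value at $\gamma=\gamma_j$ of
$$\frac{\sinh(A-\gamma)}{\sinh(u_0-\gamma)}\cdot\frac{\sinh(A+\gamma)}{\sinh(u_0-\gamma)},\qquad-A<\gamma<u_0.$$
If $\rho\le\lambda$, then $u_0\le A$. The first factor equals $\cosh(A-u_0)+\sinh(A-u_0)\coth(u_0-\gamma)$ and is nondecreasing in $\gamma$, while the second is strictly increasing. Hence the weights decrease with $j$.

Since $|1-a_kz|\le2$, Chebyshev's inequality for monic polynomials on $[-\alpha,\alpha]$ gives $\lambda\ge2^{1-2n}\alpha^n$. So $\alpha\to0$ as $\lambda\to0$. The functions
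$$\frac{B(\alpha z)}{\alpha^n}=\prod_k\frac{z-a_k/\alpha}{1-\alpha a_kz},\qquad |a_k|<\alpha,$$
are then locally bounded. Each of their limit functions is a monic polynomial of degree $n$ which attains its maximum modulus on $[-1,1]$ at $n+1$ points with alternating signs. By the alternation theorem it is $2^{1-n}T_n$. The lemma is proved.

\section{Proofs of Theorems 1.1--1.3}

We first check that a product $f$ as in Theorem 1.1 satisfies the hypothesis of Theorem 1.3. Let $0<t<1$. By the maximum principle each component of $\{|f|<t\}$ is simply connected. It is mapped properly onto $\{|w|<t\}$, and if the degree of this map is $d$, then it contains $d-1$ critical points by the Riemann--Hurwitz formula. These degrees add up to $n$, so the number of components is $1+\#\{k:|v_k|\ge t\}$. For $t>\lambda_j$ this is at most $j$.

Now let $f$ be as in Theorem 1.3. Composing with an automorphism, we may assume that the point under consideration is $z=0$. Put $\rho=|f(0)|$. Let $z_k$ be the zeros of $f$, numbered so that $r_k=|z_k|$ is nondecreasing. The canonical factorization [10, Ch.~II] has the form
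$$f(z)=\prod_ke^{i\vartheta_k}\frac{z-z_k}{1-\bar z_kz}\cdot\exp\Big(i\vartheta_0-\int_{|\zeta|=1}\frac{\zeta+z}{\zeta-z}\,d\mu(\zeta)\Big),$$
where $\sum(1-r_k)<\infty$ and $\mu\ge0$ is a measure of finite mass $\sigma$. Define
$$g(z)=\prod_k\frac{z+r_k}{1+r_kz}\cdot\exp\Big(-\sigma\frac{1-z}{1+z}\Big).$$
Then $g(z)=G(s)$ with $G\in\mathfrak G_n$ and $s_k=(1+r_k)/(1-r_k)\ge1$. We claim that
\begin{equation}\label{proj}
g(0)=\rho,\qquad|f'(0)|\le g'(0),\qquad|g(-r)|\le\min_{|z|=r}|f(z)|,\quad0<r<1.
\end{equation}
The first relation is clear. If $\rho=0$, then $|f'(0)|=e^{-\sigma}\prod_{k\ge2}r_k=g'(0)$. If $\rho>0$, then
$$\Big|\frac{f'(0)}{f(0)}\Big|=\Big|\sum_k\frac{1-r_k^2}{z_k}+2\int\bar\zeta\,d\mu\Big|\le\sum_k\frac{1-r_k^2}{r_k}+2\sigma=\frac{g'(0)}{g(0)}.$$
The third relation follows from the inequalities
\begin{equation}\label{fac}
\Big|\frac{z-z_k}{1-\bar z_kz}\Big|\ge\frac{|r-r_k|}{1-rr_k},\qquad\re\frac{\zeta+z}{\zeta-z}\le\frac{1+r}{1-r},\qquad|z|=r.
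\end{equation}
Equality holds in the first of them only if $\bar z_kz\ge0$.

Next we show that the $k$-th largest of the numbers
$$m_j(G)=\max_{r_j\le r\le r_{j+1}}|g(-r)|,\qquad j=1,\dots,n-1,$$
does not exceed $\lambda_k$. Otherwise $k$ of them exceed some $t>\lambda_k$. By \eqref{proj} there are then $k$ circles centered at the origin, with radii in different intervals $(r_j,r_{j+1})$, on which $|f|>t$. They divide $U$ into $k+1$ parts, each containing a zero of $f$. So the zeros lie in at least $k+1$ components of $\{|f|<t\}$, contrary to the hypothesis.

Hence there is an arrangement $m$ of $\Lambda$ with $m_j(G)\le m_j$ for all $j$. Lemma 2.2, applied with $q=1$ and with the function $F$ corresponding to $B_m$, gives
\begin{equation}\label{chain}
|f'(0)|\le g'(0)=2|G'(1)|\le\Phi(\rho;m).
\end{equation}
This proves \eqref{main}. The functions listed in Theorem 1.1 have critical values of moduli $\lambda_1,\dots,\lambda_{n-1}$, and they give equality by the definition of $\Phi$.

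Conversely, let $\lambda_1>0$ and let equality hold in \eqref{main}. The right-hand side of \eqref{main} is positive, since $\Phi(\rho;\Lambda)>0$. So $m$ is a maximizing arrangement, and both inequalities in \eqref{chain} are equalities between positive numbers. By Lemma 2.2, $g=B_m\circ\varphi_0$ for an automorphism $\varphi_0$ fixing $\pm1$, and $\varphi_0(0)=x_m(\rho)$. In particular, $\sigma=0$ and $f$ is a Blaschke product of degree $n$.

Choose $j$ with $m_j=\lambda_1$, and then $r\in(r_j,r_{j+1})$ with $|g(-r)|=\lambda_1$. For every $t>\lambda_1$ the zeros $z_j$ and $z_{j+1}$ lie in one component of $\{|f|<t\}$. Hence the circle $|z|=r$ contains a point $z'$ with $|f(z')|\le\lambda_1=|g(-r)|$. Since $\lambda_1>0$, the first inequality in \eqref{fac} must be an equality at $z'$ for every $k$. Thus all zeros of $f$ lie on the radius through $z'$, and $f$ is obtained from $g$ by rotations of the argument and of the value. This proves Theorem 1.1 and the first assertion of Theorem 1.3.

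To prove \eqref{lin}, let $m'$ be a maximizing arrangement of $\Lambda$. By \eqref{tan} with $m=\bl$ and the rearrangement inequality,
$$\Phi(\rho;m')\le\Phi(\rho;\bl)\Big[1+\sum_j\omega_j^*(\artanh\lambda_j-\artanh\lambda)\Big],$$
and the inequality is strict unless $\Lambda=\bl$. Together with \eqref{main} this completes the proof of Theorem 1.3. Taking $\lambda_j=|v_j|$, we get \eqref{lin} and its cases of equality.

Finally, suppose that \eqref{lin} holds with coefficients $\omega_j'$ in place of $\omega^*_j$, and let $\xi_1\ge\dots\ge\xi_{n-1}$ be real. For small $\varepsilon>0$ arrange the numbers $\tanh(\artanh\lambda+\varepsilon\xi_j)$ into a vector $m$ ordered in the same way as the weights $\omega_j(\rho;\bl)$. Apply the supposed inequality to $B_m$ at $x_m(\rho)$ and let $\varepsilon\to0$. Lemma 3.1 gives $\sum\omega_j^*\xi_j\le\sum\omega_j'\xi_j$. This applies in particular to $\xi_j=\artanh|v_j|-\artanh\lambda$, and Theorem 1.2 is proved.

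\section{Corollaries}

We begin with polynomials. The following statement places no restriction on the critical values. When all $|v_j|\le1$, it implies the inequalities of [2] and [8].

\begin{corollary}
Let $P$ be a monic polynomial of degree $n\ge2$ with critical values $|v_1|\ge\dots\ge|v_{n-1}|$. For $z\in\mathbb C$ define $y\ge\cos(\pi/(2n))$ by $T_n(y)=|P(z)|$. Let $\Omega_1\ge\dots\ge\Omega_{n-1}$ be the numbers $\sin^2(j\pi/n)/(y-\cos(j\pi/n))^2$ in nonincreasing order. Then
\begin{equation}\label{pol}
|P'(z)|\le2^{1/n-1}T_n'(y)\Big[1+\frac1{n^2}\sum_{j=1}^{n-1}\Omega_j(|v_j|-1)\Big].
\end{equation}
In particular,
\begin{equation}\label{erd}
\max_{|P|\le1}|P'|\le2^{1/n-1}\Big[\frac{n^2+3n-1}3+\sum_{j=1}^{n-1}|v_j|\cot^2\frac{j\pi}{2n}\Big].
\end{equation}
Both bounds are attained by $P(z)=T_n(2^{1/n-1}z)$, the first one at all real $z\ge 2^{1-1/n}\cos(\pi/(2n))$.
\end{corollary}
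{\bf Proof.} Let $z_k$ be the zeros of $P$, and put
$$f_\varepsilon(\zeta)=\prod_k\frac{\zeta-\varepsilon z_k}{1-\varepsilon\bar z_k\zeta}.$$
As $\varepsilon\to0$, we have $\varepsilon^{-n}f_\varepsilon(\varepsilon z)\to P(z)$ locally uniformly. So the critical values of $f_\varepsilon$ are $\varepsilon^n(v_j+o(1))$. Apply \eqref{lin} to $f_\varepsilon$ at the point $\varepsilon z$, with $\lambda=\varepsilon^n$. By Lemma 3.2, $\alpha\sim2^{1-1/n}\varepsilon$ and $x/\alpha\to y$. Hence $\Phi\sim\varepsilon^{n-1}2^{1/n-1}T_n'(y)$. Since $|T_n''(\cos(j\pi/n))|=n^2/\sin^2(j\pi/n)$, formula \eqref{w} gives $\lambda\omega_j^*\to\Omega_j/n^2$. Dividing by $\varepsilon^{n-1}$, we obtain \eqref{pol} in the limit.

If $|P(z)|=1$, then $y=1$, $T_n'(y)=n^2$ and $\Omega_j=\cot^2(j\pi/(2n))$. The sum of these numbers is $(n-1)(2n-1)/3$, and \eqref{erd} follows by the maximum principle. The statement on equality is checked by substitution. The corollary is proved.

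\medskip
Let $f(0)=0$ and $f'(0)\ne0$. The function $\lambda\mapsto\Phi(0;\bl)$ is continuous, vanishes at $\lambda=0$, and is strictly increasing by Lemma 3.1. By \eqref{main}, its value at $\lambda=|v_1|$ is at least $|f'(0)|$. So the equation $\Phi(0;\bl)=|f'(0)|$ has exactly one root $\lambda\in(0,1)$, and $|v_1|\ge\lambda$. This is the sharp lower bound for the greatest critical value found in [3, 4]. The same bound holds for a mean of all critical values.

\begin{corollary}
Let $f$ be a Blaschke product of degree $n\ge2$ with $f(0)=0$ and $f'(0)\ne0$. Let $\lambda$ be the root above, and let $\omega_j=\omega_j(0;\bl)$. Then
$$\frac{\sum_j\omega_j\artanh|v_j|}{\sum_j\omega_j}\ge\artanh\lambda.$$
Equality holds exactly for $f=e^{i\vartheta}B_{\bl}\circ\varphi$, where $\varphi(0)$ is the largest zero of $B_{\bl}$.
\end{corollary}
{\bf Proof.} Apply Theorem 1.2 at $z=0$. By Lemma 3.2, $\omega_j^*=\omega_j$. The corollary is proved.

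\medskip
It remains to discuss which arrangement gives the maximum in \eqref{main}.

\begin{corollary}
{\rm(a)} Let $m\in(0,1)^{n-1}$ be an arrangement of $\Lambda$ such that $m_i>m_j$ implies $\omega_i(\rho;m)\ge\omega_j(\rho;m)$. Then $m$ is the only maximizing arrangement for $|f(z)|=\rho$.

{\rm(b)} The nonincreasing arrangement $\Lambda$ is maximizing for all data if $n\le3$. For any $n$ and any fixed $0<\lambda<1$ and $\rho\le\lambda$, it is the only maximizing arrangement when $\Lambda$ is sufficiently close to $\bl$.

{\rm(c)} For every $n\ge4$ there is a vector $\Lambda$ such that no arrangement is maximizing both for $\rho=0$ and for $\rho=1/2$.
\end{corollary}
{\bf Proof.} Part (a) follows from \eqref{tan} and the rearrangement inequality.

In (b) the case $n=2$ is trivial. Let $n=3$ and $\lambda_2>0$, and use the notation of the proof of Lemma 3.1. Since $h'(+\infty)=h'(-\infty)$, the residues of $1/h'$ in a period strip sum to zero. Thus $|h''(\gamma_1)|=|h''(\gamma_2)|$, and \eqref{wh} gives $\omega_1>\omega_2$. So (a) applies to $m=\Lambda$, and the case $\lambda_2=0$ follows by continuity. The second assertion of (b) follows from (a), Lemma 3.2 and the continuity of the weights in $m$.

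To prove (c), let $\rho=1/2$ and $\lambda\to0$. Then $x\to2^{-1/n}$, and Lemma 3.2 gives
$$\frac{\omega_2(1/2;\bl)}{\omega_1(1/2;\bl)}\to\frac{\sin^2(2\pi/n)}{\sin^2(\pi/n)}=4\cos^2\frac\pi n>1.$$
Fix $\lambda$ for which this ratio exceeds $1$. Take $\Lambda$ with distinct entries and close to $\bl$, and put $m=(\lambda_2,\lambda_1,\lambda_3,\dots,\lambda_{n-1})$. By continuity $\omega_2(1/2;m)>\omega_1(1/2;m)$, so \eqref{tan} yields $\Phi(1/2;\Lambda)<\Phi(1/2;m)$. On the other hand, by (b), $\Lambda$ is the only maximizing arrangement for $\rho=0$. The corollary is proved.

\begin{thebibliography}{99}
\bibitem{1} V.\,N. Dubinin, Lemniscate zone and distortion theorems for multivalent functions, J. Math. Sci. (N.Y.) 234 (2018), 598--607.
\bibitem{2} V.\,N. Dubinin, Distortion theorem for complex polynomials, Sib. \`Elektron. Mat. Izv. 15 (2018), 1410--1415.
\bibitem{3} V.\,N. Dubinin, Distortion and critical values of the finite Blaschke product, arXiv:2003.03884.
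\bibitem{4} V.\,N. Dubinin, Critical values of finite Blaschke products, Dokl. Math. 104 (2021), 163--164.
\bibitem{5} V.\,N. Dubinin, An upper bound for the least critical values of finite Blaschke products, Sb. Math. 213 (2022), 744--751.
\bibitem{6} W.\,F. Donoghue, Monotone Matrix Functions and Analytic Continuation, Springer, 1974.
\bibitem{7} A. Eremenko, A Markov-type inequality for arbitrary plane continua, arXiv:math/0606745.
\bibitem{8} A. Eremenko and L. Lempert, An extremal problem for polynomials, Proc. Amer. Math. Soc. 122 (1994), 191--193.
\bibitem{9} A. Eremenko and P. Yuditskii, Comb functions, arXiv:1109.1464.
\bibitem{10} J.\,B. Garnett, Bounded Analytic Functions, Academic Press, 1981.
\bibitem{11} M. Heins, The problem of Milloux for functions analytic throughout the interior of the unit circle, Amer. J. Math. 67 (1945), 212--234.
\bibitem{12} A. Jatar and T.\,W. Ng, Smale's mean value conjecture and its dual conjecture for complex polynomials, arXiv:2608.27047.
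\bibitem{13} T.\,W. Ng and C.\,Y. Tsang, Chebyshev--Blaschke products: solutions to certain approximation problems and differential equations, J. Comput. Appl. Math. 277 (2015), 106--114.
\end{thebibliography}

\end{document}
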